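\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\con}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\vf}{\varphi}
\newcommand{\MA}{\mathsf{MA}}

\title[One or $2^\kappa$ isomorphism types]{One or $2^\kappa$: the isomorphism types of Banach spaces induced by almost disjoint families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every uncountable $\kappa\le\con$ we determine, in ZFC, the number of isomorphism types of the spaces $C(K_\cA)$, where $\cA$ is an almost disjoint family of size $\kappa$. It is $1$ if $\kappa<\fa_\omega$ and $2^\kappa$ otherwise, where $\fa_\omega$ is the separation cardinal of Avil\'es, Marciszewski and Plebanek. Below $\fa_\omega$ these spaces are isomorphic to their squares. The same cardinal is the exact threshold for the triviality of all twisted sums of $c_0$ and $C(K)$, for $K$ separable and scattered of finite height. It follows that Martin's axiom for $\sigma$-linked posets settles two problems of Koszmider; we show that Martin's axiom for $\sigma$-centered posets settles neither.
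\end{abstract}

\maketitle

\section{Introduction}

An almost disjoint family $\cA$ of infinite subsets of $\omega$ determines a separable scattered compactum $K_\cA$. Koszmider \cite{Ko} asked how much the Banach space $C(K_\cA)$ depends on $\cA$. We are interested in the following of his questions.
\begin{itemize}
\item \textbf{Problem 3.} Under $\MA$, does $|\cA|$ determine $C(K_\cA)$ up to isomorphism when $|\cA|<\con$?
\item \textbf{Problem 4.} Under the same assumptions, is $C(K_\cA)$ isomorphic to its square?
\item \textbf{Problem 5.} Can families of equal size induce nonisomorphic spaces?
\end{itemize}
Marciszewski and Pol \cite{MPol} answered the last question with families of size $\con$. Cabello S\'anchez, Castillo, Marciszewski, Plebanek and Salguero-Alarc\'on \cite[Theorem 1.1]{CCMPS} proved that under $\MA(\kappa)$ the first two have positive answers for families of size $\kappa$, and that families of size $\con$ give $2^\con$ isomorphism types. Their counting argument works whenever $2^\kappa>\con$. Korpalski, Koszmider and Marciszewski \cite{KKM} recently applied it to separable compact lines; they also obtained $2^\kappa$ types of $C(K)$-spaces of any regular uncountable weight $\kappa$, using nonseparable compacta. None of this counts the spaces $C(K_\cA)$ when $\MA(\kappa)$ fails and $2^\kappa=\con$, as happens for $\kappa=\omega_1$ in the Cohen and random models.

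We count them in all cases. Families $\cA_1,\dots,\cA_n$ of subsets of $\omega$ are \emph{separated} if there are sets $T_1,\dots,T_n$ with empty intersection such that $A\sm T_l$ is finite for every $l$ and every $A\in\cA_l$. Following Avil\'es, Marciszewski and Plebanek \cite[Section 7]{AMP}, let $\fa_n$, $n\ge2$, be the least size of an almost disjoint family that can be divided into $n$ parts which are not separated, and let $\fa_\omega=\sup_n\fa_n$. One has $\omega_1\le\fa_n\le\con$, and $\MA(\kappa)$ implies $\kappa<\fa_3$; see \cite{AMP,AT}. Our main result is

\begin{theorem}\label{main}
Let $\omega_1\le\kappa\le\con$.
\begin{enumerate}[(a)]
\item If $\kappa<\fa_\omega$, then $C(K_\cA)\simeq C(K_\cB)$ for all almost disjoint families $\cA,\cB$ of size $\kappa$.
\item If $\kappa<\fa_\omega$ and $|\cA|=\kappa$, then $C(K_\cA)$ is isomorphic to its square and to its countable $c_0$-sum.
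\item If $\kappa\ge\fa_\omega$, then the spaces $C(K_\cA)$ with $|\cA|=\kappa$ have exactly $2^\kappa$ isomorphism types.
\end{enumerate}
\end{theorem}

Thus the hypothesis of (a) is necessary as well as sufficient, and no intermediate number of types can occur. The theorem contains \cite[Theorem 1.1]{CCMPS}. We shall see that $\fa_\omega\le\fb$, so (c) covers the two models mentioned above.

As in \cite{CCMPS}, uniqueness comes from the vanishing of $\Ext$. Under $\MA(\kappa)$, the equality $\Ext(C(K),c_0)=0$ for separable scattered $K$ of weight $\kappa$ is due to Marciszewski and Plebanek \cite{MP} for height $3$, and to Correa and Tausk \cite{CT} for finite height. The cardinal $\fa_\omega$ was introduced in \cite{AMP} for the opposite purpose of producing nontrivial twisted sums. We show that it is the only obstruction.

\begin{theorem}\label{ext}
Let $\omega_1\le\kappa\le\con$. Then $\kappa<\fa_\omega$ if and only if $\Ext(C(K),c_0)=0$ for every separable scattered compactum $K$ of finite height and weight at most $\kappa$.
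\end{theorem}

Section \ref{sep} develops the combinatorics below $\fa_\omega$, and Section \ref{unique} turns it into liftings of operators. Part (c) occupies Sections \ref{cells} and \ref{counting}. Since counting operators is of no use when $2^\kappa=\con$, we code sets of integers into almost disjoint families by means of permutation patterns, in such a way that the set can be recovered from the Banach space. In Section \ref{martin} we compare $\kappa<\fa_\omega$ with fragments of Martin's axiom. There we show that $\mathfrak p>\kappa$ is not enough for either (a) or (b). We do not know whether the hypothesis of (b) is necessary.

\section{Preliminaries on twisted sums and compacta}

Banach spaces are real, operators are bounded and linear, and $\simeq$ denotes isomorphism. A \emph{twisted sum} of $c_0$ and $X$ is the middle space of an exact sequence $0\to c_0\to Z\to X\to0$, and $\Ext(X,c_0)=0$ means that all such sequences split. Let $q:\ell_\infty\to\ell_\infty/c_0$ be the quotient map. We use two standard facts; see \cite[Theorem 3.1]{AMP} and \cite[Proposition 2.1]{CCMPS}.

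\begin{prop}\label{standard}
\begin{enumerate}[(1)]
\item $\Ext(X,c_0)=0$ if and only if every operator $X\to\ell_\infty/c_0$ has the form $qv$ for an operator $v:X\to\ell_\infty$.
\item If $Z_0,Z_1$ are twisted sums of $c_0$ and the same space, and $\Ext(Z_i,c_0)=0$ for $i=0,1$, then $c_0\oplus Z_0\simeq c_0\oplus Z_1$.
\end{enumerate}
\end{prop}

Let $\cA=(A_\iota)_{\iota\in I}$ be an almost disjoint family of infinite subsets of a countable set $D$. In the space $\Psi_\cA=D\cup I$ the points of $D$ are isolated, and the basic neighbourhoods of $\iota$ are the cofinite subsets of $U_\iota=A_\iota\cup\{\iota\}$ containing $\iota$. Its one-point compactification is $K_\cA$. We work with $X_\cA=C_0(\Psi_\cA)$, which can be identified with the closed span of $c_0(D)$ and the functions $1_{A_\iota}$ in $\ell_\infty(D)$. Its dual is $\ell_1(\Psi_\cA)$, whose elements we treat as measures. Restriction to $I$ gives an exact sequence
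\[0\longrightarrow c_0\longrightarrow X_\cA\longrightarrow c_0(I)\longrightarrow0.\]
Since $K_\cA$ contains a nontrivial convergent sequence, $C(K_\cA)$ contains a complemented copy of $c_0$. Hence $C(K_\cA)\simeq X_\cA\simeq c_0\oplus X_\cA$.

``Almost all'' means all but finitely many. Two families of sets are \emph{orthogonal} if each member of one has finite intersection with each member of the other. As usual, $\fb$ is the least size of a subset of $\omega^\omega$ which is unbounded under eventual domination. For $A\sub\omega$, $A^*$ is the corresponding clopen subset of $\omega^*=\beta\omega\sm\omega$. We write $[n]=\{1,\dots,n\}$.

\section{Consequences of separation}\label{sep}

Throughout this section and the next, $\kappa<\fa_\omega$ is infinite. We fix $k\ge1$ with $\kappa<\fa_{k+1}$, and distinct points $x_\xi\in2^\omega$ for $\xi<\kappa$.

\begin{lemma}\label{local}
Let $f_\xi:A_\xi\to\omega$, $\xi<\kappa$, be functions defined on subsets of $\omega$, any two of which agree at almost all points of their common domain. Suppose that some $g\in\omega^\omega$ satisfies $f_\xi\le g$ on $A_\xi$ for all $\xi$. Then there are sets $\vf(m)$ of size at most $k$ such that, for every $\xi$,
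\[f_\xi(m)\in\vf(m)\quad\text{for almost all }m\in A_\xi.\]
In particular, any $k+1$ pairwise orthogonal families of size at most $\kappa$ are separated.
\end{lemma}

\begin{proof}
Consider the triples $(m,\sigma,\tau)$, where $\sigma:\{0,\dots,k\}\to\{0,\dots,g(m)\}$ is injective and $\tau:\{0,\dots,k\}\to2^m$. There are finitely many for each $m$. For $i\le k$ put
\[C_{\xi,i}=\{(m,\sigma,\tau):m\in A_\xi,\ \sigma(i)=f_\xi(m),\ \tau(i)=x_\xi|m\}.\]
A common point of $C_{\xi,i}$ and $C_{\eta,j}$ satisfies $x_\xi|m=x_\eta|m$ if $i=j$, and $f_\xi(m)\ne f_\eta(m)$ if $i\ne j$. So the infinite sets $C_{\xi,i}$ form an almost disjoint family. Hence there are $T_0,\dots,T_k$ with empty intersection, and numbers $m_\xi$, such that $T_i$ contains all triples from $C_{\xi,i}$ with $m\ge m_\xi$. Put
\[\vf(m)=\{f_\xi(m):m\in A_\xi,\ m\ge m_\xi\}.\]
If $\xi_0,\dots,\xi_k$ gave distinct elements of $\vf(m)$, then the triple with $\sigma(i)=f_{\xi_i}(m)$ and $\tau(i)=x_{\xi_i}|m$ would belong to every $T_i$.

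For the last assertion, take the constant function $i$ on each member of the $i$-th family, and the separating sets $\{m:i\in\vf(m)\}$.
\end{proof}

The first conclusion of the next lemma is a form of Dow's principle; see \cite{Br}.

\begin{lemma}\label{weak}
Let $\cA$ and $\cB$ be orthogonal families of size at most $\kappa$, with $\cB$ almost disjoint. Then some $D\sub\omega$ meets each member of $\cA$ in a finite set and each member of $\cB$ in an infinite set. Moreover, $\kappa<\fb$, and so $g$ is not needed in Lemma \ref{local}.
\end{lemma}

\begin{proof}
Let $n$ be the least positive integer such that any $n$ pairwise orthogonal families of size at most $\kappa$ are separated. It exists by Lemma \ref{local}, and $n\ge2$ because the single family $\{\omega\}$ is not separated. Take pairwise orthogonal families $\cG_1,\dots,\cG_{n-1}$ of size at most $\kappa$ which are not separated. For $B\in\cB$ let $\cG^B_l$ be their images under a bijection $\omega\to B$. The $n$ families
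\[\textstyle\bigcup_B\cG_1^B,\ \dots,\ \bigcup_B\cG_{n-1}^B,\ \cA\]
are pairwise orthogonal, so they are separated by some $T_1,\dots,T_n$. Put $D=\omega\sm T_n$. It meets the members of $\cA$ in finite sets. If $B\cap D$ were finite, the sets $(T_l\cap B)\sm D$, $l<n$, would separate the families $\cG_l^B$, which is impossible.

Given $\kappa$ functions $f\in\omega^\omega$, apply this on $\omega\times\omega$, with $\cA$ consisting of the sets $\{(j,i):i\le f(j)\}$ and $\cB$ of the columns $\{j\}\times\omega$. Then $j\mapsto\min\{i:(j,i)\in D\}$ eventually dominates each $f$.
\end{proof}

Call an indexed family of sets \emph{$N$-thin} if any $N+1$ of its members with distinct indices have finite intersection. In the following lemma it is essential that the bound is linear in $N$.

\begin{lemma}\label{split}
If $(G_\xi)_{\xi<\kappa}$ is an $N$-thin family of subsets of $\omega$, then there are partitions $G_\xi=\bigcup_{i<kN}G_\xi^i$ such that $(G^i_\xi)_{\xi<\kappa}$ is $1$-thin for every $i$.
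\end{lemma}

\begin{proof}
We first obtain such partitions with some finite number $r$ of pieces, by induction on $N$. Let $N>1$. The sets $G_F=\bigcap_{\xi\in F}G_\xi$, $|F|=N$, form a $1$-thin family. Apply Lemma \ref{local} to the functions $m\mapsto\{x_\xi|m:\xi\in F\}$ on $G_F$. We get sets $\Phi(m)\sub2^m$ of size at most $kN$ such that, for each $F$ and $\xi\in F$, $x_\xi|m\in\Phi(m)$ for almost all $m\in G_F$. Enumerate each $\Phi(m)$. For fixed $i$, the sets
\[\{m\in G_\xi:x_\xi|m\text{ is the $i$-th element of }\Phi(m)\}\]
form a $1$-thin family. The remainders $\{m\in G_\xi:x_\xi|m\notin\Phi(m)\}$ form an $(N-1)$-thin family, to which the inductive hypothesis applies.

Now let $G_\xi=\bigcup_{i<r}G_\xi^i$ be such partitions. Put $O_i=\bigcup_\xi(G_\xi^i)^*$ and $O_E=\bigcap_{i\in E}O_i$ for nonempty $E\sub r$. By thinness, $O_E=\emptyset$ if $|E|>N$. Fix $p\in\omega^*$ and let $\cE=\{E:p\in\overline{O_E}\}$. Choose a clopen neighbourhood $V^*$ of $p$ missing all $O_E$ with $E\notin\cE$.

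Suppose that $E_0,\dots,E_k$ are distinct maximal elements of $\cE$. The open sets $V^*\cap O_{E_j}$ are then pairwise disjoint, and each is a union of at most $\kappa$ clopen sets. By Lemma \ref{local} they have clopen supersets with empty intersection. This is absurd, as $p$ lies in all their closures. So $\cE$ has at most $k$ maximal elements, and $V^*$ meets at most $kN$ of the sets $O_i$.

By compactness, $\omega$ can be partitioned into finitely many sets $V$ with this last property. On each $V$, renumber injectively, by numbers below $kN$, those $i$ for which $V^*$ meets $O_i$. For the other $i$ the sets $G^i_\xi\cap V$ are finite, and we add them to any piece.
\end{proof}

\section{Uniqueness below $\fa_\omega$}\label{unique}

Let $(B_\alpha)_{\alpha\in\Gamma}$ be an almost disjoint family of infinite subsets of $\omega$, with $|\Gamma|\le\kappa$. A sequence $(\mu_m)$ in $\ell_1$ is \emph{$C$-admissible} if $\|\mu_m\|\le C$ and $\mu_m$ is concentrated on $[m,\infty)$ for all $m$.

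\begin{lemma}\label{sets}
For every $1$-thin family $(A_\alpha)_{\alpha\in\Gamma}$ there is a $k$-admissible sequence such that $\mu_m(B_\alpha)-1_{A_\alpha}(m)\to0$ for every $\alpha$.
\end{lemma}

\begin{proof}
We first find sets $\vf(m)\sub[m,\infty)$ of size at most $k$ such that, for each $\alpha$ and almost all $m$,
\begin{equation}\label{boolean}
\vf(m)\cap B_\alpha\ne\emptyset\iff m\in A_\alpha.
\end{equation}
By Lemma \ref{weak} there are $D_m\sub[m,\infty)$ such that $D_m\cap B_\alpha$ is infinite exactly when $m\in A_\alpha$. As $\kappa<\fb$, we can remove a finite set from each $D_m$ so that, for every $\alpha$, $D_m\cap B_\alpha=\emptyset$ for almost all $m\notin A_\alpha$. Apply Lemma \ref{local} to the functions $f_\alpha(m)=\min(D_m\cap B_\alpha)$ on $A_\alpha$, and intersect the resulting $\vf(m)$ with $D_m$. This gives \eqref{boolean}.

Put $\theta=1-1/(2k)$ and $r_\alpha^0=1_{A_\alpha}$. Suppose that $0\le r^j_\alpha\le\theta^j1_{A_\alpha}$ for all $\alpha$. Take $\vf$ as in \eqref{boolean} for the $1$-thin family of sets $\{m:r^j_\alpha(m)>\theta^j/2\}$, and put
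\[\mu_m^j=\frac{\theta^j}{2k}\sum_{i\in\vf(m)}\delta_i.\]
For almost all $m$, the number $\mu^j_m(B_\alpha)$ lies in $[\theta^j/(2k),\theta^j/2]$ if $r^j_\alpha(m)>\theta^j/2$, and is $0$ otherwise. So, after changing finitely many values, the function $r^{j+1}_\alpha(m)=r^j_\alpha(m)-\mu^j_m(B_\alpha)$ satisfies $0\le r_\alpha^{j+1}\le\theta^{j+1}1_{A_\alpha}$.

Let $\mu_m=\sum_j\mu_m^j$. Then $\|\mu_m\|\le\sum_j\theta^j/2=k$, and for every $j$
\[\limsup_m|\mu_m(B_\alpha)-1_{A_\alpha}(m)|\le(k+1)\theta^j.\qedhere\]
\end{proof}

\begin{prop}\label{functions}
Let $g_\alpha\in\ell_\infty$, $\alpha\in\Gamma$, satisfy $\limsup_m\sum_{\alpha\in F}|g_\alpha(m)|\le1$ for all finite $F\sub\Gamma$. Then there is a $2k^2$-admissible sequence such that $\mu_m(B_\alpha)-g_\alpha(m)\to0$ for every $\alpha$.
\end{prop}

\begin{proof}
It suffices to treat nonnegative $g_\alpha$, with constant $k^2$. Fix $N\ge1$. The sets $G_{\alpha,j}=\{m:g_\alpha(m)\ge j/N\}$, for $\alpha\in\Gamma$ and $j\in[N]$, form an $N$-thin family. Indeed, at a common point of $N+1$ of them the sum of the functions $g_\alpha$ involved is at least $1+1/N$.

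Partition them into sets $G^i_{\alpha,j}$, $i<kN$, by Lemma \ref{split}, and put $A^i_\alpha=\bigcup_jG^i_{\alpha,j}$. Each family $(A^i_\alpha)_\alpha$ is $1$-thin, and $\sum_i1_{A^i_\alpha}=\sum_j1_{G_{\alpha,j}}$ at almost all points. Add the $kN$ sequences provided by Lemma \ref{sets} for these families, and divide by $N$. We obtain a $k^2$-admissible sequence $(\mu^N_m)_m$ and numbers $t_\alpha(N)$ such that
\[|\mu^N_m(B_\alpha)-g_\alpha(m)|\le2/N\quad\text{for }m\ge t_\alpha(N).\]
Take a strictly increasing $h$ which eventually dominates every $t_\alpha$. Put $\mu_m=\mu_m^N$ for $h(N)\le m<h(N+1)$, and $\mu_m=0$ for $m<h(1)$.
\end{proof}

\begin{theorem}\label{vanish}
If $K$ is a separable scattered compactum of finite height and weight at most $\kappa$, then $\Ext(C(K),c_0)=0$.
\end{theorem}

\begin{proof}
We may assume that $K$ is infinite and that $\omega$ is its set of isolated points. Note that $K$ has at most $\kappa$ points and at most $\kappa$ clopen sets. Let $K^{(j)}$ be the $j$-th derivative, and $\Gamma_j=K^{(j)}\sm K^{(j+1)}$. For $\gamma\in\Gamma_j$ fix a clopen set $V_\gamma$ with $V_\gamma\cap K^{(j)}=\{\gamma\}$.

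We check by induction on $j\ge1$ that each $\gamma\in\Gamma_j$ is the limit of a sequence from $\omega$. Any sequence of distinct points $\gamma_i\in V_\gamma\cap\Gamma_{j-1}$ converges to $\gamma$, which settles the case $j=1$. If $j>1$, choose $y_{i,t}\in\omega$ with $\lim_ty_{i,t}=\gamma_i$. For each clopen $V\ni\gamma$ there is $f_V\in\omega^\omega$ such that $y_{i,t}\in V$ whenever $\gamma_i\in V$ and $t\ge f_V(i)$. If $h$ eventually dominates all $f_V$, then $y_{i,h(i)}\to\gamma$.

Let $Y_j=\{f\in C(K):f|K^{(j)}=0\}$. Thus $Y_0=0$, $Y_1=c_0$, and $Y_j=C(K)$ for large $j$. By Proposition \ref{standard}(1) it is enough to prove the following: if an operator $u:C(K)\to\ell_\infty/c_0$ vanishes on $Y_j$, then there is $v:C(K)\to\ell_\infty$ such that $u-qv$ vanishes on $Y_{j+1}$. For $j=0$, lift $u|c_0$ by Sobczyk's theorem, and extend the lifting by the injectivity of $\ell_\infty$.

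Let $j\ge1$, $\Gamma_j\ne\emptyset$ and $\|u\|\le1$. For $\gamma\in\Gamma_j$ choose an infinite set $C_\gamma\sub\omega$ converging to $\gamma$. These sets form an almost disjoint family, which is orthogonal to the family of sets $V\cap\omega$ with $V$ clopen and disjoint from $K^{(j)}$. By Lemma \ref{weak}, some $D\sub\omega$ has finite intersection with every such $V$ and infinite intersection with every $C_\gamma$. Consequently, the sets $B_\gamma=V_\gamma\cap D$ are infinite and almost disjoint.

Choose $g_\gamma\in\ell_\infty$ with $qg_\gamma=u1_{V_\gamma}$. Restriction identifies $Y_{j+1}/Y_j$ isometrically with $c_0(\Gamma_j)$ and takes the functions $1_{V_\gamma}$ to the unit vectors. So for finite $F\sub\Gamma_j$
\[\limsup_m\sum_{\gamma\in F}|g_\gamma(m)|=\max_{\pm}\Big\|\sum_{\gamma\in F}\pm u1_{V_\gamma}\Big\|\le1.\]
Take $\mu_m\in\ell_1(D)$ from Proposition \ref{functions}, applied on the countable set $D$, and put $vf=(\mu_m(f|D))_m$. Then $qv1_{V_\gamma}=u1_{V_\gamma}$. Also $qv1_V=0$ for clopen $V$ disjoint from $K^{(j)}$, since $V\cap D$ is finite. These two kinds of functions span a dense subspace of $Y_{j+1}$.
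\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
We now argue as in \cite{CCMPS}. Both $X_\cA$ and $X_\cB$ are twisted sums of $c_0$ and $c_0(\kappa)$. By Theorem \ref{vanish} and Proposition \ref{standard}(2),
\[X_\cA\simeq c_0\oplus X_\cA\simeq c_0\oplus X_\cB\simeq X_\cB.\]
The square and the $c_0$-sum of $X_\cA$ are induced by the union of two, respectively countably many, copies of $\cA$ on disjoint sets. So (b) follows from (a).
\end{proof}

\section{Families built from cells}\label{cells}

This section contains the estimate through which we control arbitrary operators. It requires no set-theoretic assumption.

Let $\Sigma$ be a countable linearly ordered set, and let $x_\iota\in\Sigma^\omega$, $\iota\in I$, be distinct sequences, called \emph{codes}. A \emph{system of cells} consists of finite families $\cH_m$ of subsets of $\Sigma^m$, closed under taking subsets, such that
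\begin{enumerate}
\item[(C1)] for each $\iota$, $\{x_\iota|m\}\in\cH_m$ for almost all $m$;
\item[(C2)] for $\iota\ne\iota'$, $\{x_\iota|m,\ x_{\iota'}|m\}\in\cH_m$ for only finitely many $m$.
\end{enumerate}
On the countable set $D=\{(m,H):H\in\cH_m\}$ the sets
\[A_\iota=\{(m,H)\in D:x_\iota|m\in H\}\]
form an almost disjoint family. We say that $\iota_1,\dots,\iota_n$ \emph{meet at level $m$} if the sequences $x_{\iota_l}|m$ are distinct and form a member of $\cH_m$.

Let $\cA=(A_\iota)_{\iota\in I}$ and $\cB=(B_\beta)_{\beta\in J}$ be given by systems of cells, and let $R:X_\cB\to X_\cA$ be an operator. Put $s_\iota=R^*\delta_\iota\in\ell_1(\Psi_\cB)$. For each isolated point $e$ of $\Psi_\cB$, the function $\iota\mapsto s_\iota(e)=(R1_{\{e\}})(\iota)$ belongs to $c_0(I)$. So there is a countable set $I_0\sub I$ such that $s_\iota$ is concentrated on $J$ for $\iota\notin I_0$.

For finite $F\sub J$ we define a finite set $W(F)$ and a function $h_F$ on $\Psi_\cB$. The set $W(F)$ is the union of the sets $U_\beta\cap U_{\beta'}$ over distinct $\beta,\beta'\in F$. The value $h_F(m,H)$ is the number of elements of $H$ which are initial segments of codes of members of $F$, and $h_F=1$ on $J$.

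\begin{prop}\label{estimate}
To every $\iota\in I\sm I_0$ and every nonempty finite subset $F_\iota$ of the support of $s_\iota$ one can assign a number $m_\iota$ with the following property. If $\iota_1,\dots,\iota_n$ meet at a level $m\ge\max_lm_{\iota_l}$, then the sets $F_{\iota_l}$ are pairwise disjoint, and there is a positive measure $\nu$ on $\Psi_\cB$ with $\|\nu\|\le\|R\|$ such that
\begin{enumerate}[(i)]
\item $|F_{\iota_l}|\cdot\nu(W(F_{\iota_l}))\le1/128$ for every $l$;
\item for every $F\sub\bigcup_lF_{\iota_l}$,
\[\sum_{l=1}^n\ \sum_{\beta\in F\cap F_{\iota_l}}|s_{\iota_l}(\beta)|\le16\int h_F\,d\nu.\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_m(\iota)=\{(m,H):H\cup\{x_\iota|m\}\in\cH_m\}$, where $(\cH_m)$ is the system defining $\cA$. For every $f\in X_\cA$,
\[\sup_{d\in D_m(\iota)}|f(d)-f(\iota)1_{A_\iota}(d)|\longrightarrow0\quad\text{as }m\to\infty.\]
This is clear for $f\in c_0(D)$ and for $f=1_{U_\iota}$. It follows from (C2) for $f=1_{U_{\iota'}}$ with $\iota'\ne\iota$, and then by density for all $f$.

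Write $\mu_d=R^*\delta_d$. Apply the above to $R1_{U_\beta}$ for $\beta\in F_\iota$, and to $R1_{\{e\}}$ for $e\in W(F_\iota)$. We get $m_\iota$ such that for $m\ge m_\iota$, $d\in D_m(\iota)$ and $\beta\in F_\iota$,
\begin{align}
|\mu_d(U_\beta)-s_\iota(\beta)1_{A_\iota}(d)|&\le|s_\iota(\beta)|/4,\label{e1}\\
|\mu_d|(W(F_\iota))&\le\min\{|s_\iota(\beta)|/4,\ 1/(128|F_\iota|)\}.\label{e2}
\end{align}

Let $\iota_1,\dots,\iota_n$ meet at a level $m\ge\max_lm_{\iota_l}$. For $S\sub[n]$ put $d(S)=(m,\{x_{\iota_l}|m:l\in S\})$ and $\mu_S=\mu_{d(S)}$. The point $d(S)$ belongs to every $D_m(\iota_l)$, and it belongs to $A_{\iota_l}$ exactly when $l\in S$. Define
\[\nu=2^{-n}\sum_{S\sub[n]}|\mu_S|.\]
Then $\|\nu\|\le\|R\|$, and (i) follows from \eqref{e2}.

Fix $\beta\in F_{\iota_l}$ and put $s=|s_{\iota_l}(\beta)|>0$. Using the sets $S\ni l$, we get $\nu(U_\beta)\ge3s/8$ from \eqref{e1}. If $\beta'$ is another element of $F_{\iota_l}$, then for these $S$ we have $|\mu_S|(U_\beta\sm U_{\beta'})\ge s/2$ by \eqref{e1} and \eqref{e2}. Hence $\nu(U_\beta\triangle U_{\beta'})\ge s/4$.

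Now let $\beta'\in F_{\iota_{l'}}$ with $l'\ne l$, and put $s'=|s_{\iota_{l'}}(\beta')|$. By \eqref{e1}, $|\mu_S(U_\beta)-\mu_S(U_{\beta'})|$ is at least $s-(s+s')/4$ when $l\in S$ and $l'\notin S$. It is at least $s'-(s+s')/4$ when $l'\in S$ and $l\notin S$. Each case accounts for a quarter of the sets $S$, so $\nu(U_\beta\triangle U_{\beta'})\ge(s+s')/8$. In particular, $\beta\ne\beta'$.

Finally, order $F$ lexicographically by codes. Let $V_\beta=U_\beta\triangle U_{\beta^-}$, where $\beta^-$ is the predecessor of $\beta$ in $F$, and let $V_\beta=U_\beta$ for the first element. We have shown that $\nu(V_\beta)\ge|s_{\iota_l}(\beta)|/8$ for $\beta\in F\cap F_{\iota_l}$. For any $e\in\Psi_\cB$, the set $\{\beta\in F:e\in U_\beta\}$ is a union of at most $h_F(e)$ intervals of $F$. So $e$ belongs to at most $2h_F(e)$ of the sets $V_\beta$, and (ii) follows by integration.
\end{proof}

\section{Counting isomorphism types above $\fa_\omega$}\label{counting}

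In this section $\fa_\omega\le\kappa\le\con$. We construct families $\cA_M$ of size $\kappa$, indexed by sets $M$ of integers, such that $X_{\cA_M}$ can be a quotient of $X_{\cA_{M'}}$ only if $M\sub M'$.

\subsection{Large boxes}
We need a failure of separation which survives countable partitions. The second case of the following proof adapts the oscillation technique of Todorcevic \cite{To}.

\begin{lemma}\label{boxes}
For every $n\ge2$ there are disjoint sets $\Gamma_1^n,\dots,\Gamma_n^n$ of size $\kappa$, sets $S_\gamma\sub\omega$ indexed by their elements, and a nonempty collection of boxes $P=P_1\times\dots\times P_n$ with $P_l\sub\Gamma^n_l$, called \emph{large}, such that
\begin{enumerate}
\item[(G1)] $S_\gamma\cap S_{\gamma'}$ is finite if $\gamma\in\Gamma^n_l$, $\gamma'\in\Gamma^n_{l'}$ and $l\ne l'$;
\item[(G2)] if $P$ is large and $g$ is a function on $P_l$ with countable range, then there is a large $P'\sub P$ such that $g$ is constant on $P'_l$;
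\item[(G3)] if $P$ is large, then there are arbitrarily large $m$ for which some $(\gamma_1,\dots,\gamma_n)\in P$ satisfies $m\in\bigcap_lS_{\gamma_l}$.
\end{enumerate}
Moreover, every large box contains a large box whose sides avoid a given countable set.
\end{lemma}

\begin{proof}
\emph{Case $\kappa<\fb$.} Take an almost disjoint family of size at most $\kappa$ divided into $n$ parts which are not separated. Index the parts by the sets $\Gamma^n_l$, adding indices with $S_\gamma=\emptyset$ if necessary. Call $P$ large if the families $\{S_\gamma:\gamma\in P_l\}$ are not separated. Then (G1) is clear. So is (G3), since otherwise the unions of these families, minus a finite set, would separate them.

For (G2), suppose that $P_1=\bigcup_jQ_j$ and that the families corresponding to $Q_j,P_2,\dots,P_n$ are separated by $T_1^j,\dots,T_n^j$ for each $j$. As $\kappa<\fb$, there is $h\in\omega^\omega$ such that, for each $l\ge2$ and $\gamma\in P_l$, we have $S_\gamma\sub T_l^j\cup[0,h(j))$ for almost all $j$. Then the sets
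\[T_1=\bigcup_j\big(T_1^j\sm[0,h(j))\big),\qquad T_l=\bigcap_j\big(T_l^j\cup[0,h(j))\big)\quad(l\ge2)\]
show that $P$ is not large.

\emph{Case $\fb\le\kappa$.} Let $X\sub\omega^\omega$ be unbounded and of size $\kappa$, and put $\Gamma_l^n=X\times\{l\}$. The large boxes are the products of the sets $Y\times\{l\}$, for a single unbounded $Y\sub X$. Then (G2) holds, since a countable union of bounded sets is bounded.

In place of $\omega$ we use the countable set of tuples $(t_1,\dots,t_n,m)$, where $t_l\in m^{<m}$ and there are $s\in\omega^{<\omega}$ and integers $v_1<\dots<v_n$ with
\[s^\frown v_l\sub t_l\quad(l\le n),\qquad|t_l|\le v_{l+1}\quad(l<n).\]
Put such a tuple into $S_{(x,l)}$ if $t_l\sub x$ and $x(|t_l|)\ge m$. Suppose it belongs to $S_{(x,l)}\cap S_{(y,l')}$, where $l<l'$. Then $s$ is the longest common initial segment of $x$ and $y$, and $|t_l|\le y(|s|)$. Thus $m\le\max\{x(i):i\le y(|s|)\}$, which proves (G1).

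Let $Y$ be unbounded, and let $T$ be the tree of those $t$ for which $\{x\in Y:t\sub x\}$ is unbounded. Call $t\in T$ \emph{splitting} if it has infinitely many immediate successors in $T$. Every $t\in T$ has a splitting extension. Otherwise $\{x\in Y:t\sub x\}$ would be covered by the branches of a finitely branching tree and countably many bounded sets. Take a splitting $s$, and choose successively $v_1,t_1,v_2,t_2,\dots$ satisfying the displayed conditions, with every $t_l$ splitting. For all large $m$ there are $x_l\in Y$ with $(t_1,\dots,t_n,m)\in\bigcap_lS_{(x_l,l)}$. This proves (G3).

In both cases, no side of a large box is a singleton $\{\gamma\}$. Otherwise, by (G1) and (G2), we could make $S_\gamma\cap S_{\gamma'}$ a constant finite set for $\gamma'$ in another side, contrary to (G3). The last assertion follows by applying (G2), on each side, to the function which is the identity on the given countable set and takes one new value elsewhere.
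\end{proof}

\subsection{Patterns}
A \emph{pattern} is a finite set with two linear orders. A finite subset of the plane on which both coordinates are injective is a pattern in the obvious way. The \emph{graph} of a pattern joins two points when the orders disagree on them. The power $\pi^r$ of a pattern $\pi$ carries the two lexicographic orders. It consists of $|\pi|$ \emph{blocks}, determined by the first entry, which for $r>1$ are copies of $\pi^{r-1}$.

For $j\ge6$, let $\pi_j$ consist of the points $w=(\frac52,\frac52)$, $w'=(j-\frac32,j-\frac32)$ and
\[v_i=\begin{cases}(i-1,i+1)&\text{for even }i,\\(i+1,i-1)&\text{for odd }i,\end{cases}\qquad1\le i\le j.\]
Its graph is the path $v_1,\dots,v_j$, with $w$ joined to $v_2,v_3$ and $w'$ joined to $v_{j-2},v_{j-1}$. For nonempty $M\sub\{6,7,\dots\}$, let $\cC_M$ be the class of patterns which embed into $\pi_i^r$ for some $i\in M$ and $r\ge1$.

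The next lemma combines two familiar devices: antichains made of paths with marked ends (compare \cite{SB}) and the Ramsey property of lexicographic powers (compare \cite{JV}).

\begin{lemma}\label{patterns}
If $j\notin M$, then every subset of $\pi_j^r$ which belongs to $\cC_M$ has at most $(|\pi_j|-1)^r$ elements.
\end{lemma}

\begin{proof}
A \emph{module} of a graph is a set $Y$ such that every vertex outside $Y$ is joined to all or to none of $Y$. Let $Y$ be a module of $\pi_j$ with at least two elements. The vertices $w,w'$ are distinguished by both $v_2$ and $v_3$, and each of $w,w'$ is distinguished from any $v_i$ by another vertex of the path. So $Y$ contains two vertices of the path. A path with at least four vertices has no nontrivial modules, so $Y$ contains the whole path, and hence also $w$ and $w'$.

Suppose that $\pi_j$ embeds into $\pi_i^r$, with $r$ minimal. The preimages of the blocks are modules, and by minimality none is all of $\pi_j$. So each has at most one point, and $\pi_j$ embeds into $\pi_i$. The graph of $\pi_i$ has exactly two triangles, and the unique path joining them with no inner vertex in either has length $i-5$. Hence $i=j$. This shows that $\pi_j\notin\cC_M$.

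A subset of $\pi_j^r$ belonging to $\cC_M$ must therefore miss one of the blocks. The bound follows by induction on $r$.
\end{proof}

\subsection{The families}
Let $\Lambda=\{(a,b)\in\omega^2:a<b\}$; its elements will be called \emph{colours}. Let $\cE_M$ be the family of finite sets of colours which are patterns from $\cC_M$ and in which all first coordinates are smaller than all second coordinates. It is closed under subsets and contains all singletons.

Let $\Gamma$ be the disjoint union of all the sets $\Gamma^n_l$ from Lemma \ref{boxes}. Write $n(\gamma)=n$ and $l(\gamma)=l$ for $\gamma\in\Gamma_l^n$. A finite sequence in $\Gamma$ is \emph{$m$-linked} if its terms $\gamma$ have the same $n(\gamma)$, have pairwise distinct $l(\gamma)$, and all satisfy $m\in S_\gamma$.

Our index set is $I=\Gamma\times\Gamma\times\Lambda$, which has size $\kappa$. The colour of $\iota=(\alpha,\gamma,a,b)$ is $(a,b)$. Fix distinct $z_\iota\in2^\omega$ and define the code of $\iota$ by
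\begin{align*}
x_\iota(0)&=(n(\alpha),l(\alpha),n(\gamma),l(\gamma),a,b),\\
x_\iota(i)&=(1_{S_\alpha}(i+1),1_{S_\gamma}(i+1),z_\iota(i-1))\qquad(i\ge1).
\end{align*}
Let $\cH_m^M$ consist of the sets $\{x_{\iota_1}|m,\dots,x_{\iota_r}|m\}$ such that
\begin{itemize}
\item all entries of all $x_{\iota_l}(0)$ are at most $m$;
\item the colours of the $\iota_l$ are distinct and form a member of $\cE_M$;
\item $r\le1$, or the first coordinates of the $\iota_l$ are $m$-linked, or their second coordinates are $m$-linked.
\end{itemize}
These conditions depend only on the sequences $x_{\iota_l}|m$. The family $\cH^M_m$ is finite and closed under subsets, (C1) is clear, and (C2) follows from (G1). Let $\cA_M$ be the almost disjoint family given by this system of cells.

\begin{theorem}\label{quotient}
If there is a surjective operator $R:X_{\cA_{M'}}\to X_{\cA_M}$, then $M\sub M'$.
\end{theorem}

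\begin{proof}
We use the notation of Section \ref{cells}. Since $R^*$ is bounded below, we may rescale $R$ so that $\|s_\iota\|>1$ for all $\iota$. For $\iota\notin I_0$ choose a finite subset $F_\iota$ of the support of $s_\iota$ with $|s_\iota|(F_\iota)\ge1$. Take $m_\iota$ from Proposition \ref{estimate}, at least as large as the entries of $x_\iota(0)$. Define a finitely supported probability measure $u_\iota$ on $\Lambda$ by
\[u_\iota(E)=\frac{|s_\iota|(\{\beta\in F_\iota:\text{the colour of }\beta\text{ is in }E\})}{|s_\iota|(F_\iota)}.\]
Put $C=128\|R\|$. Let $\Gamma'$ be $\Gamma$ without the countably many elements occurring as coordinates of members of $I_0$. From now on all indices belong to $\Gamma'\times\Gamma'\times\Lambda$, and all large boxes have their sides in $\Gamma'$. Such boxes exist for each $n\ge2$ by Lemma \ref{boxes}.

\medskip\noindent\textbf{Claim 1.} \emph{Let $P=P_1\times\dots\times P_n$ be large, let $c_1,\dots,c_n$ be distinct colours forming a member of $\cE_M$, and let $E_1,\dots,E_n\sub\Lambda$. Suppose that each $\gamma\in P_l$ is assigned an index $\iota(\gamma)$ of colour $c_l$ with $u_{\iota(\gamma)}(E_l)\ge1/4$. Suppose also that $\gamma$ is always the first, or always the second, coordinate of $\iota(\gamma)$. Then there are $L\sub[n]$ with $|L|\ge n/C$ and distinct colours $c'_l\in E_l$, $l\in L$, which form a member of $\cE_{M'}$.}

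\medskip\noindent\emph{Proof of the claim.} By (G2) we may assume that $m_{\iota(\gamma)}$ is constant on each side of $P$. By (G3) there is $(\gamma_1,\dots,\gamma_n)\in P$ such that the indices $\iota_l=\iota(\gamma_l)$ meet, in the system $(\cH^M_m)$, at some level $m\ge\max_lm_{\iota_l}$. Take $\nu$ from Proposition \ref{estimate}. Let $F_l$ be the set of elements of $F_{\iota_l}$ with colour in $E_l$, and let $F=\bigcup_lF_l$. Let $p\ge1$ be the largest size of a set $L$ for which colours $c'_l$ as in the claim exist. We check that
\[h_F\le p+\sum_l|F_{\iota_l}|\,1_{W(F_{\iota_l})}.\]
This is clear at nonisolated points. Let $e=(m',H)$, where $H\in\cH^{M'}_{m'}$. For each element of $H$ counted by $h_F(e)$, pick one $\beta\in F$ whose code extends it. The chosen $\beta$ have distinct colours, which form a member of $\cE_{M'}$, and $e\in U_\beta$ for all of them. If $e\notin W(F_{\iota_l})$, then at most one of them lies in $F_l$, and at most $p$ indices $l$ contribute in this way. Any other $l$ contributes at most $|F_{\iota_l}|$. This proves the inequality.

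Proposition \ref{estimate} now gives
\[\frac n4\le16\int h_F\,d\nu\le16p\|R\|+\frac n8,\]
so $p\ge n/C$.

\medskip\noindent\textbf{Claim 2.} \emph{For all $\alpha\in\Gamma'$ and $N\in\omega$ there are $\gamma\in\Gamma'$ and $a>N$ such that, for infinitely many $b$,}
\[u_{(\alpha,\gamma,a,b)}(\{(a',b'):a'\le N\})<1/2.\]

\noindent\emph{Proof of the claim.} Suppose that this fails for $\alpha$ and $N$, and let $E=\{(a',b')\in\Lambda:a'\le N\}$. Take $n\ge2$ with $n>C(N+1)$, a large box $P$ with $n$ sides, and a permutation $\tau$ of $[n]$ such that $\{(l,\tau(l)):l\in[n]\}\in\cC_M$. Put $a_l=N+l$.

We choose numbers $b_l$ in the order of increasing $\tau(l)$. For each $\gamma\in P_l$ there is $b$, larger than $N+n$ and than the numbers already chosen, with $u_{(\alpha,\gamma,a_l,b)}(E)\ge1/2$. By (G2) we shrink $P$ so that one number $b=b_l$ works for all $\gamma\in P_l$.

The colours $(a_l,b_l)$ form a member of $\cE_M$. Apply Claim 1 with $\iota(\gamma)=(\alpha,\gamma,a_l,b_l)$ and $E_l=E$. We obtain a member of $\cE_{M'}$ with more than $N+1$ elements, contained in $E$. This is impossible, since its first coordinates are distinct.

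\medskip\noindent\textbf{Claim 3.} \emph{For all $\alpha\in\Gamma'$ and $N\in\omega$ there are $\gamma\in\Gamma'$ and integers $N<a\le N'$ with the following property. For every $N''\ge N'$ there is $b>N''$ such that}
\[u_{(\alpha,\gamma,a,b)}(\Lambda\cap Q^2)\ge1/4,\qquad\text{where }Q=(N,N']\cup(N'',\infty).\]

\noindent\emph{Proof of the claim.} Take $\gamma$ and $a$ from Claim 2, and let $B$ be the corresponding infinite set of numbers $b$. Suppose that no $N'$ works. Then for each $N'\ge a$ there is $N''\ge N'$ such that, for all $b\in B$ above $N''$, the colours with a coordinate in $(N',N'']$ have $u_{(\alpha,\gamma,a,b)}$-measure greater than $1/4$. Iterating, we get eight disjoint intervals and one $b\in B$ which works for all of them. The eight measures add up to more than $2$, although each colour is counted at most twice. This contradiction proves the claim.

\medskip
Suppose now that $j\in M\sm M'$. Choose $r$ so large that $n=|\pi_j|^r$ satisfies
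\begin{equation}\label{choice}
n/C>1+(|\pi_j|-1)^r.
\end{equation}
Represent $\pi_j^r$ as $\{(l,\tau(l)):l\in[n]\}$ for a permutation $\tau$, and take a large box $P$ with $n$ sides. We define $0=N_0<N_1<\dots<N_{2n}$, shrinking $P$ by (G2) at each step.

For $l=1,\dots,n$, apply Claim 3 to each $\alpha\in P_l$ with $N=N_{l-1}$. We obtain $\gamma(\alpha)$, $a$ and $N'$. Shrink $P$ so that $a$ and $N'$ have constant values $a_l$ and $N_l$ on $P_l$.

Next, for $i=1,\dots,n$, let $l=\tau^{-1}(i)$. For each $\alpha\in P_l$ take the number $b$ which Claim 3 provides for $N''=N_{n+i-1}$. Shrink $P$ so that $b$ has a constant value $b_l$ on $P_l$, and put $\iota(\alpha)=(\alpha,\gamma(\alpha),a_l,b_l)$. Shrink it again so that one number $N_{n+i}\ge b_l$ bounds all coordinates of the colours in the supports of $u_{\iota(\alpha)}$, $\alpha\in P_l$.

Write $J_i=(N_{i-1},N_i]$. Then $a_l\in J_l$ and $b_l\in J_{n+\tau(l)}$. So the colours $(a_l,b_l)$ form a copy of $\pi_j^r$ which belongs to $\cE_M$. Moreover, for $\alpha\in P_l$,
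\[u_{\iota(\alpha)}(E_l)\ge1/4,\qquad\text{where }E_l=\Lambda\cap(J_l\cup J_{n+\tau(l)})^2.\]
Take $L$ and $c'_l=(a'_l,b'_l)\in E_l$ from Claim 1. All the numbers $a'_l$ are smaller than all the numbers $b'_l$. Hence at most one of these colours has both coordinates in a single interval $J_i$. The others satisfy $a'_l\in J_l$ and $b'_l\in J_{n+\tau(l)}$. They thus form a copy of a subset of $\pi_j^r$, and this pattern belongs to $\cC_{M'}$. By Lemma \ref{patterns}, $|L|\le1+(|\pi_j|-1)^r$. This contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
There are at most $\con^\kappa=2^\kappa$ families of size $\kappa$ on $\omega$. Theorem \ref{quotient} provides $\con$ isomorphism types, which settles the case $2^\kappa=\con$.

If $2^\kappa>\con$, we use the counting argument of \cite{MPol,CCMPS}. Fix an almost disjoint family of size $\kappa$. Its $2^\kappa$ subfamilies $\cA$ of size $\kappa$ give pairwise different subspaces $X_\cA$ of $\ell_\infty$. An operator $X_\cA\to\ell_\infty$ is determined by a sequence in $\ell_1(\Psi_\cA)$, so there are only $\con$ such operators. Each isomorphism class therefore contains at most $\con$ of these subspaces, and there are $2^\kappa$ classes.
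\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
One implication is Theorem \ref{vanish}. Conversely, suppose that $\Ext(C(K_\cA),c_0)=0$ for all $\cA$ of size $\kappa$. Then these spaces are mutually isomorphic by Proposition \ref{standard}(2), so $\kappa<\fa_\omega$ by Theorem \ref{main}(c).
\end{proof}

\section{How much of Martin's axiom is needed}\label{martin}

Avil\'es and Todorcevic \cite[Corollary 21]{AT} proved that, for $k\ge2$, Martin's axiom for $\sigma$-$k$-linked posets and $\kappa$ dense sets makes any $k+1$ pairwise orthogonal families of size at most $\kappa$ separated. Thus it implies $\kappa<\fa_{k+1}$, and any one of these axioms gives the conclusions of Theorem \ref{main}(a) and (b). They are strictly weaker than $\MA(\kappa)$: for $\kappa=\omega_1$ they are consistent with the existence of a Suslin tree \cite{KT}. The next result shows that one cannot go down to $\sigma$-centered posets. The preservation argument in its proof is a standard one.

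\begin{theorem}\label{centered}
It is consistent with $\MA(\sigma\text{-centered})$ and $\con=\omega_2$, and so with $\mathfrak p>\omega_1$, that for some almost disjoint family $\cA$ of size $\omega_1$ the square of $C(K_\cA)$ is not a quotient of $C(K_\cA)$. In such a model, families of size $\omega_1$ induce $2^{\omega_1}$ isomorphism types.
\end{theorem}

\begin{proof}
Let $Z=\{x\in\omega^\omega:x(m)\le m+1\text{ for all }m\}$. To a model of GCH add a set $I\sub Z$ of $\omega_1$ Cohen reals. We use the elements of $I$ as their own codes. For $m\ge1$, let $\cH_m$ consist of the sets of initial segments of length $m$ of points of $Z$ which agree in the first $m-1$ places, and let $\cH_0=\{\emptyset\}$. This system of cells gives a family $\cA$. Consider the following property.
\begin{itemize}
\item[($\dagger$)] For all $n,N$, every uncountable set of pairwise disjoint pairs of distinct points of $I$ contains pairs $(x_1,y_1),\dots,(x_n,y_n)$ such that $x_1,\dots,x_n$ meet at some level $m\ge N$, while no three of the $y_l$ meet at any level.
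\end{itemize}

It holds in the Cohen extension. Indeed, a closed nowhere dense subset of $Z^2$ is coded using countably many of the Cohen reals, so it contains only countably many of the given pairs. The pairs are therefore dense in some basic open set $[s]\times[t]$. Choose distinct immediate successors $s_1,\dots,s_n$ of a sufficiently long extension of $s$. Choose distinct extensions $t_1,\dots,t_n$ of $t$, of equal length, whose new digits are $0$ or $1$. Then pick $(x_l,y_l)\in[s_l]\times[t_l]$.

Property ($\dagger$) is preserved by every poset of precaliber $\omega_1$. Suppose that $p$ forces $\dot Y$ to be a set of pairs as in ($\dagger$). Choose pairwise disjoint pairs $(x_\xi,y_\xi)$ and conditions $p_\xi\le p$, for $\xi<\omega_1$, such that $p_\xi$ forces $(x_\xi,y_\xi)\in\dot Y$. Pass to an uncountable centered set of these conditions, apply ($\dagger$) to the corresponding pairs, and take a common extension of the $n$ conditions involved. The usual finite support iteration of $\sigma$-centered posets forcing $\MA(\sigma\text{-centered})$ and $\con=\omega_2$ has precaliber $\omega_1$. So ($\dagger$) holds in that extension, where we now work.

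Suppose that $(R_0,R_1):X_\cA\to X_\cA\oplus X_\cA$ is onto. For each $x\in I$ the measures $R_0^*\delta_x$ and $R_1^*\delta_x$ are linearly independent, and for all but countably many $x$ they are concentrated on $I$. For such $x$, one of them is nonzero at some point $y(x)\in I\sm\{x\}$. Hence there are $R\in\{R_0,R_1\}$, $\varepsilon>0$, $N\in\omega$ and uncountably many $x$ such that $|(R^*\delta_x)(y(x))|\ge\varepsilon$ and Proposition \ref{estimate} assigns $m_x=N$ to $F_x=\{y(x)\}$.

Since $(R1_{U_y})|I\in c_0(I)$, each $y$ equals $y(x)$ for only finitely many of these $x$. So we may assume that the pairs $(x,y(x))$ are pairwise disjoint. Take $n$ of them as in ($\dagger$), and put $F=\{y_1,\dots,y_n\}$. Then $h_F\le2$, and Proposition \ref{estimate}(ii) gives $n\varepsilon\le32\|R\|$. This fails for large $n$.

Finally, $\fa_\omega=\omega_1$ in this model by Theorem \ref{main}(b), so the last assertion follows from Theorem \ref{main}(c).
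\end{proof}

A space $C(K_\cA)$ not isomorphic to its square was constructed in ZFC by Marciszewski \cite{Ma}. By Theorem \ref{main}(b), every uncountable family with this property has size at least $\fa_\omega$. We have not been able to decide whether this bound is always attained.

\begin{prob}
Is there, in ZFC, an almost disjoint family $\cA$ of size $\fa_\omega$ such that $C(K_\cA)$ is not isomorphic to its square?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AMP} A. Avil\'es, W. Marciszewski, G. Plebanek, \emph{Twisted sums of $c_0$ and $C(K)$-spaces: a solution to the CCKY problem}, Adv. Math. 369 (2020); arXiv:1902.07783.

\bibitem{AT} A. Avil\'es, S. Todorcevic, \emph{Multiple gaps}, Fund. Math. 213 (2011), 15--42; arXiv:1001.4888.

\bibitem{Br} J. Brendle, \emph{Dow's principle and $Q$-sets}, Canad. Math. Bull. 42 (1999), 13--24.

\bibitem{CCMPS} F. Cabello S\'anchez, J. M. F. Castillo, W. Marciszewski, G. Plebanek, A. Salguero-Alarc\'on, \emph{Sailing over three problems of Koszmider}, J. Funct. Anal. 279 (2020); arXiv:1910.07273.

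\bibitem{CT} C. Correa, D. V. Tausk, \emph{Local extension property for finite height spaces}, Fund. Math. 245 (2019), 149--165.

\bibitem{JV} V. Jel\'inek, P. Valtr, \emph{Splittings and Ramsey properties of permutation classes}, Adv. in Appl. Math. 63 (2015), 41--67.

\bibitem{KKM} M. Korpalski, P. Koszmider, W. Marciszewski, \emph{Counting spaces of functions on separable compact lines}, arXiv:2602.09143.

\bibitem{Ko} P. Koszmider, \emph{On decompositions of Banach spaces of continuous functions on Mr\'owka's spaces}, Proc. Amer. Math. Soc. 133 (2005), 2137--2146.

\bibitem{KT} K. Kunen, F. D. Tall, \emph{Between Martin's axiom and Souslin's hypothesis}, Fund. Math. 102 (1979), 173--181.

\bibitem{Ma} W. Marciszewski, \emph{A function space $C(K)$ not weakly homeomorphic to $C(K)\times C(K)$}, Studia Math. 88 (1988), 129--137.

\bibitem{MP} W. Marciszewski, G. Plebanek, \emph{Extension operators and twisted sums of $c_0$ and $C(K)$ spaces}, J. Funct. Anal. 274 (2018), 1491--1529.

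\bibitem{MPol} W. Marciszewski, R. Pol, \emph{On Banach spaces whose norm-open sets are $F_\sigma$-sets in the weak topology}, J. Math. Anal. Appl. 350 (2009), 708--722.

\bibitem{SB} D. A. Spielman, M. B\'ona, \emph{An infinite antichain of permutations}, Electron. J. Combin. 7 (2000), N2.

\bibitem{To} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
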